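\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sob}{\mathcal S}
\newcommand{\He}{\mathsf H}
\newcommand{\Rs}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title[Sharp fractional Sobolev inequalities and rigidity]{Sharp fractional Sobolev inequalities under non-negative Ricci curvature: asymptotic volume ratio, volume entropy and rigidity}
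\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every $\RCD(0,N)$ space with Euclidean volume growth we determine the best constant in the fractional Sobolev inequality for the seminorm defined by the heat kernel, for all $0<s<1$ and $1\le p<N/s$. It depends on the space only through the asymptotic volume ratio, and it is attained only on cones. On $\RCD(0,\infty)$ spaces we obtain a dimension-free counterpart in terms of the volume entropy. For the Gagliardo seminorm of a Riemannian manifold a different power of the asymptotic volume ratio appears, and we prove that the optimal one is $\frac{sp}N+\min\{1,p(1-s)\}$. This rests on a sharp bound for the volume swept out by long minimizing geodesics through a collapsed point.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\d,\mm)$ be a metric measure space of dimension $N$, and let $0<s<1\le p<\infty$. The Gagliardo seminorm is given by
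\[
\|u\|_{W^{s,p}}^p:=\int_X\int_X\frac{|u(x)-u(y)|^p}{\d(x,y)^{N+sp}}\,\d\mm(x)\,\d\mm(y).
\]
On $\R^N$, after renormalization, it tends to $\|\nabla u\|_{L^p}$ as $s\uparrow1$ (Bourgain, Brezis and Mironescu \cite{BBM}) and to $\|u\|_{L^p}$ as $s\downarrow0$ (Maz'ya and Shaposhnikova \cite{MS}). Han and Pinamonti \cite{HP} observed that on a curved space the second limit detects the asymptotic volume ratio $\theta:=\lim_{r\to\infty}\mm(B_r)/(\omega_Nr^N)$:
\begin{equation}\label{MS}\tag{MS}
\lim_{s\downarrow0}s\|u\|^p_{W^{s,p}}=\frac{2N\omega_N}p\,\theta\,\|u\|^p_{L^p}.
\end{equation}
See \cite{HPXZ,GYZ} for later work on this limit. Under non-negative Ricci curvature the same number governs the endpoint $s=1$. By Brendle \cite{Br} and Balogh and Krist\'aly \cite{BK}, the best Sobolev constant is $\theta^{p/N}$ times the Euclidean one; see \cite{NV} for the non-smooth case. Here we study how $\theta$ controls the fractional Sobolev inequality for a \emph{fixed} $s$ between these endpoints.

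On a curved space there is a second natural seminorm, built from the heat kernel $\mathsf p_t$:
\[
[u]_{s,p}^p:=\int_0^\infty\int_X\int_X|u(x)-u(y)|^p\,\mathsf p_t(x,y)\,\d\mm(x)\,\d\mm(y)\,\frac{\d t}{t^{1+sp/2}}.
\]
Up to constants, it is the energy of $(-\Delta)^s$ when $p=2$, and it gives the fractional perimeter of \cite{CFS} when $p=1$. On $\R^N$ the two seminorms are proportional. Put $q=Np/(N-sp)$. We prove three results.

First, on every $\RCD(0,N)$ space with $\theta>0$,
\[
\inf_{u\ne0}\frac{[u]^p_{s,p}}{\|u\|_{L^q}^p}=\theta^{sp/N}S_{N,s,p},
\]
where $S_{N,s,p}$ is the Euclidean constant (Theorem \ref{th:avr}). The infimum is attained only on cones (Theorem \ref{th:rig1}). The case $p=1$ is the sharp fractional isoperimetric inequality.

Second, on a complete $N$-manifold with $\Ric\ge0$,
\[
\|u\|^p_{W^{s,p}}\ge c(N,s,p)\,\theta^{\frac{sp}N+\min\{1,\,p(1-s)\}}\,\|u\|^p_{L^q},
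\]
and the exponent cannot be lowered (Theorem \ref{th:gag}). It tends to the exponent $1$ of \eqref{MS} as $s\downarrow0$, and to the exponent $p/N$ of \cite{Br,BK} as $s\uparrow1$. We also show that the best constant differs from the Euclidean one by an amount comparable to $1-\theta$. We do not determine its exact value when $\theta<1$.

Third, on every $\RCD(0,\infty)$ space with volume entropy $h\in(0,\infty)$, the infimum of $[u]^p_{s,p}/\|u\|^p_{L^p}$ is an explicit multiple of $h^{sp}$, again with rigidity (Theorems \ref{th:ent} and \ref{th:rig2}).

To our knowledge these results are new already for smooth spaces. The Euclidean theory \cite{Lieb,AL,FS} uses the Riesz rearrangement inequality, whose proofs need symmetries. For the heat kernel we replace it by the concentration comparison method of Talenti \cite{Ta} and Alvino, Lions and Trombetti \cite{ALT}. This method is classical, and it has been applied to local equations under Ricci bounds in \cite{CL,CMW,MV}.

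Symmetrization does not give the exponent in the second result when $p(1-s)<1$. For this we prove Lemma \ref{lem:geo}: if $B_r(y)$ is collapsed, the geodesics that minimize for a length $\ell$ on both sides of $y$ sweep out a volume at most $C(r/\ell)R^N$ in $B_R(y)$. The proof combines Cheeger--Colding theory, the $L^1$ excess estimate of Colding and Naber \cite{CoN}, and a Bochner formula for Jacobians of the kind used by Cheeger and Naber \cite{ChN}. The lemma is a pointwise relative of Gromov's conjecture \cite{Gr} that uniformly small unit balls force volume growth of order at most $N-1$. We understand that heat kernel proofs of that conjecture were announced in 2026; we do not use them and claim no priority for it.

\medskip
\noindent{\bf Plan of the paper.} Subsection \ref{sec:gen} derives a nonlocal rearrangement inequality from an isoperimetric inequality. Subsection \ref{sec:app} contains the three results above and some examples. The equality cases are treated in Subsection \ref{sec:rig}.

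\section{Main results}

\subsection{General theory}\label{sec:gen}
All spaces are complete and separable, and $\mm$ has full support and is finite on bounded sets. We use the following properties of $\RCD(K,\infty)$ spaces \cite{AGS,AGMR}. The energy $\E(u)=\int|\nabla u|^2\d\mm$ is a strongly local Dirichlet form. Its semigroup $\He_t$ preserves mass and has a symmetric kernel $\mathsf p_t$. Every $u\in W^{1,2}$ is an $L^2$ limit of Lipschitz functions with bounded support whose slopes tend to $|\nabla u|$ in $L^2$. If $|\nabla u|\le1$, then $u$ has a $1$-Lipschitz representative. We write
\[
\Rs_\lambda=(1-\lambda\Delta)^{-1}=\frac1\lambda\int_0^\infty e^{-t/\lambda}\He_t\,\d t,\qquad
\mm^+(E)=\liminf_{\varepsilon\downarrow0}\frac{\mm(E^\varepsilon)-\mm(E)}\varepsilon ,
\]
where $E^\varepsilon$ is the open $\varepsilon$-neighbourhood of $E$.

\begin{assumption}\label{ass}
Let $\bar m=\mm(X)\in(0,\infty]$.
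\begin{enumerate}
\item[1)] $(X,\d,\mm)$ is an $\RCD(K,\infty)$ space.
\item[2)] The \emph{model} $Y$ is a closed interval of $\R$ with a measure $\mm_Y=\varphi\,\d x$ of total mass $\bar m$, where $\varphi$ is smooth and positive in the interior. It is an $\RCD(K,\infty)$ space, and $V(x):=\mm_Y(Y\cap(-\infty,x))$ is finite.
\item[3)] With $I:=\varphi\circ V^{-1}$ on $(0,\bar m)$ and $I(0)=I(\bar m):=0$, we have $\mm^+(E)\ge I(\mm(E))$ for every bounded Borel set $E\subset X$.
\end{enumerate}
\end{assumption}

Let $f\ge0$ satisfy $\mm(f>t)<\infty$ for all $t>0$. We denote by $f^\#$ its non-increasing rearrangement on $(0,\bar m)$, and we put $f^*=f^\#\circ V$. For a set $A$ we put $A^*=\{V<\mm(A)\}$. We write $f\prec g$ if $\int_0^vf^\#\le\int_0^vg^\#$ for all $v$. Objects on the model carry the superscript $Y$.

\begin{lemma}\label{lem:res}
Under Assumption \ref{ass}, let $f$ on $X$ and $g$ on $Y$ be non-negative, bounded and integrable, with $g$ non-increasing and $f\prec g$. Then $\Rs^Y_\lambda g$ is non-increasing and $\Rs_\lambda f\prec\Rs^Y_\lambda g$.

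Suppose that $\mm(A),\mm(B)\in(0,\bar m)$ and $\int_B\Rs_\lambda\one_A\,\d\mm=\int_{B^*}\Rs_\lambda^Y\one_{A^*}\,\d\mm_Y$. Then there is a $1$-Lipschitz map $b:X\to Y$, depending only on $A$ and $\lambda$, that pushes $\mm$ to $\mm_Y$. Up to null sets, $A$ and $B$ are sublevel sets of $b$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Every non-negative $\psi\in W^{1,2}$ satisfies
\begin{equation}\label{coarea}
\int_X|\nabla\psi|\,\d\mm\ge\int_0^\infty I(\mm(\psi>t))\,\d t.
\end{equation}
For Lipschitz $\psi$ with bounded support, and with the slope on the left, this follows from Fatou's lemma and the identity
\[
\int_X\Big(\sup_{B_\varepsilon(x)}\psi-\psi(x)\Big)\d\mm(x)=\int_0^\infty\big(\mm(\{\psi>t\}^\varepsilon)-\mm(\psi>t)\big)\,\d t.
\]
In general, take Lipschitz approximations $\psi_k$ and apply this to $(\psi_k-\delta)_+$. The sets $\{\psi_k\ge\delta\}$ have uniformly bounded measure and $I$ is lower semicontinuous, so we may let $k\to\infty$ and then $\delta\downarrow0$.

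\emph{Step 2.} Put $u=\Rs_\lambda f$, $w=\Rs^Y_\lambda g$ and
\[
U(v)=\int_0^vu^\#,\qquad W(v)=\int_{\{V<v\}}w\,\d\mm_Y,\qquad G(v)=\int_{\{V<v\}}g\,\d\mm_Y .
\]
Since $\Rs_\lambda$ is symmetric and Markov, $u\prec f$, so $U\le G$. Fix $0<v_1<v_2<\bar m$ and put $a=u^\#(v_2)$, $a'=u^\#(v_1)$ and $\psi=\min\{(u-a)_+,a'-a\}$. Then $\mm(a<u<a')\le v_2-v_1$, and $\mm(u>t)\in[v_1,v_2]$ for $a<t<a'$. Testing the equation for $u$ with $\psi$ gives
\[
\lambda\int|\nabla\psi|^2\d\mm=\int_a^{a'}\int_{\{u>t\}}(f-u)\,\d\mm\,\d t\le(a'-a)\max_{[v_1,v_2]}(G-U).
\]
By \eqref{coarea} and Cauchy--Schwarz,
\[
\lambda(a'-a)\min_{[v_1,v_2]}I^2\le(v_2-v_1)\max_{[v_1,v_2]}(G-U).
\]
Hence $u^\#$ is locally Lipschitz and $\lambda I^2U''\ge U-G$ almost everywhere.

On the model, integrating the equation for $w$ gives $\lambda\varphi w'=(W-G)\circ V$, that is, $\lambda I^2W''=W-G$. As $G$ is concave, both $Z=W-G$ and $Z=U-W$ satisfy
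\begin{equation}\label{maxp}
\lambda I^2Z''\ge Z\quad\text{on }(0,\bar m)
\end{equation}
in the sense of distributions. Both vanish at $0$. By conservation of mass, both have a non-positive limit at $\bar m$. So both are non-positive, which means $w'\le0$ and $u\prec w$.

\emph{Step 3.} Let $f=\one_A$ and $g=\one_{A^*}$, and assume the stated equality. Then $U=W$ at $\mm(B)$, and the strong maximum principle for \eqref{maxp} gives $U\equiv W$. It also gives $W<G$, because $W$ is $C^1$ and $G$ is not. So $w'<0$ in the interior of $Y$, and $u^*=w$.

Let $\eta=|w'|\circ w^{-1}$ on the open range of $w$, and $\eta=0$ elsewhere. Equimeasurability, and \eqref{coarea} applied to truncations of $u$, give
\[
\int\eta(u)^2\d\mm=\E^Y(w),\qquad\int\eta(u)|\nabla u|\,\d\mm\ge\int_0^\infty\eta(t)I(\mm(u>t))\,\d t=\E^Y(w).
\]
Moreover
\[
\lambda\E(u)=\int_Au\,\d\mm-\int u^2\d\mm\le\int_{A^*}w\,\d\mm_Y-\int w^2\d\mm_Y=\lambda\E^Y(w).
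\]
Thus $\int(|\nabla u|-\eta(u))^2\d\mm\le0$, and all these inequalities are equalities. In particular $\int_Au\,\d\mm=U(\mm(A))$, and the same holds for $B$ by hypothesis. Since $u^\#$ is strictly decreasing, $A$ and $B$ are superlevel sets of $u$.

Put $b=w^{-1}\circ u$, a priori with values in $[-\infty,\infty]$. Its truncation to a compact subinterval of the interior of $Y$ is, up to a constant, a $W^{1,2}$ function with gradient at most $1$. All these truncations are therefore $1$-Lipschitz. Hence $b$ is finite and $1$-Lipschitz, and $\mm(b<x)=V(x)$.
\end{proof}

\begin{theorem}[Nonlocal rearrangement inequality]\label{th:gen}
Under Assumption \ref{ass}, let $f,g\ge0$ and $|u|$ have superlevel sets of finite measure. Then, for all $t>0$ and $0<s<1\le p<\infty$,
\begin{equation}\label{riesz}
\int_Xg\,\He_tf\,\d\mm\le\int_Yg^*\,\He^Y_tf^*\,\d\mm_Y,\qquad[u]_{s,p}\ge\big[|u|^*\big]^Y_{s,p}.
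\end{equation}
\end{theorem}

\begin{proof}
For bounded integrable $f$, iterate Lemma \ref{lem:res} and use $\He_t=\lim_k(\Rs_{t/k})^k$. This shows that $\He^Y_tf^*$ is non-increasing and that $\He_tf\prec\He_t^Yf^*$. The first inequality follows for indicator functions $g$, and in general by the layer cake formula and monotone convergence.

For the second, $[u]_{s,p}\ge[|u|]_{s,p}$, so assume $u\ge0$. If $p>1$, let $\nu=p(p-1)(a'-a)^{p-2}\d a\,\d a'$ on $\{0<a<a'\}$. If $p=1$, let $\nu=\d a$ on $\{0<a=a'\}$. In both cases $(\xi-\zeta)_+^p=\nu\{(a,a'):\zeta\le a,\ a'<\xi\}$ for $\xi,\zeta\ge0$. Also $\int_0^\infty e^{-t/\lambda}\lambda^{-2-sp/2}\d\lambda=\Gamma(1+\frac{sp}2)t^{-1-sp/2}$. By symmetry and conservation of mass,
\begin{equation}\label{layer}
[u]^p_{s,p}=\frac2{\Gamma(1+\frac{sp}2)}\int_0^\infty\!\!\int\Big(\mm(u>a')-\int_{\{u>a\}}\Rs_\lambda\one_{\{u>a'\}}\,\d\mm\Big)\d\nu\,\frac{\d\lambda}{\lambda^{1+sp/2}}.
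\end{equation}
By Lemma \ref{lem:res}, the integrand does not increase when $(X,u)$ is replaced by $(Y,u^*)$.
\end{proof}

\subsection{Applications and Examples}\label{sec:app}

\begin{definition}
Let $X$ be an $\RCD(0,N)$ space with $1<N<\infty$. Its {\bf asymptotic volume ratio} is $\theta=\lim_{r\to\infty}\mm(B_r(o))/(\omega_Nr^N)$, where $\omega_N=\pi^{N/2}/\Gamma(1+\frac N2)$. Let $Y_N$ be $[0,\infty)$ with the measure $\mm_N=N\omega_Nr^{N-1}\d r$. For $sp<N$ and $q=Np/(N-sp)$, let $S_{N,s,p}$ be the infimum of $[f]^p_{s,p}/\|f\|^p_{L^q}$ over non-zero, non-increasing $f\in L^q(Y_N)$.
\end{definition}

For integer $N$ this is the best constant on $\R^N$, by Theorem \ref{th:gen}. It is positive for every real $N$, by an argument of Brezis. Write $[f]^p_{s,p}=\int D^p\d\mm_N$, where $D^p$ is the integral over $y$ and $t$. The bound $\|\He_t^{Y_N}\|_{L^q\to L^\infty}\le Ct^{-N/(2q)}$ gives $f\le C(T^{s/2}D+T^{-N/(2q)}\|f\|_{L^q})$ for all $T>0$. Optimizing in $T$ gives $f^q\le CD^p\|f\|_{L^q}^{q-p}$.

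Put $\d_o=\d(o,\cdot)$. By the Bishop--Gromov inequality \cite{St}, $\d_o$ pushes $\mm$ to $\vartheta\,\mm_N$, where $\vartheta$ is non-increasing and tends to $\theta$. We also need the following form of the Cheeger--Yau comparison \cite{CY}.

\begin{lemma}\label{lem:cy}
Let $X$ be an $\RCD(0,N)$ space, and let $f\ge0$ be bounded, integrable and non-increasing on $Y_N$. Then $\He_t(f\circ\d_o)\ge(\He^{Y_N}_tf)\circ\d_o$.
\end{lemma}

\begin{proof}
Both sides are continuous. By iteration and the layer cake formula, it suffices to prove the inequality almost everywhere for $\Rs_\lambda$ and $f=\one_{[0,a]}$. The function $w=\Rs_\lambda^{Y_N}f$ is non-increasing and $C^{1,1}$, it is a smooth function of $r^2$ near $0$, and $w,w'$ decay exponentially. So $\eta(r)=-w'(r)/r$ is non-negative and Lipschitz.

The Laplacian comparison \cite{Gi} states that $-\int\langle\nabla\chi,\nabla\d_o^2\rangle\d\mm\le2N\int\chi\,\d\mm$ for Lipschitz $\chi\ge0$ with compact support. Take $\chi=\psi\cdot\eta\circ\d_o$ and use $|\nabla\d_o|=1$. This gives
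\[
\int\big(\lambda\langle\nabla\psi,\nabla(w\circ\d_o)\rangle+\psi\,w\circ\d_o\big)\d\mm\le\int\psi\,f\circ\d_o\,\d\mm,
\]
which extends by density to all $0\le\psi\in W^{1,2}$. Subtract the equation for $u=\Rs_\lambda(f\circ\d_o)$ and choose $\psi=(w\circ\d_o-u)_+$.
\end{proof}

\begin{theorem}[Sharp fractional Sobolev inequality]\label{th:avr}
Let $X$ be an $\RCD(0,N)$ space with $\theta>0$. For $0<s<1$ and $1\le p<N/s$,
\begin{equation}\label{sob}
[u]^p_{s,p}\ge\theta^{sp/N}S_{N,s,p}\|u\|^p_{L^q}\qquad\text{for all }u\in L^q(X).
\end{equation}
The constant is optimal on every such space.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.1]{BK}, $\mm^+(E)\ge N(\omega_N\theta)^{1/N}\mm(E)^{1-1/N}$ for bounded Borel sets $E$. This is Assumption \ref{ass} with the model $([0,\infty),\theta\mm_N)$. Multiplying the measure by $\theta$ multiplies $[\cdot]^p_{s,p}$ by $\theta$ and $\|\cdot\|^p_{L^q}$ by $\theta^{1-sp/N}$. So \eqref{sob} follows from Theorem \ref{th:gen}.

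For optimality, let $f$ be a competitor for $S_{N,s,p}$ with finite seminorm. Truncation does not increase the seminorm, so we may assume that $f$ is bounded, compactly supported and constant near $0$. Put
\[
F(r)=2\int_0^\infty\He_t^{Y_N}\big((f(r)-f)_+^p\big)(r)\,\frac{\d t}{t^{1+sp/2}},\qquad\text{so that}\quad\int F\,\d\mm_N=[f]^p_{s,p}.
\]
Near $0$ the function $F$ is non-decreasing, hence bounded. Therefore $\int F\vartheta\,\d\mm_N<\infty$. Apply Lemma \ref{lem:cy} to $c^p-(c-f)^p_+$ and evaluate at $x$, with $c=f(\d_o(x))$. This gives
\begin{equation}\label{radial}
[f\circ\d_o]^p_{s,p}\le\int F\vartheta\,\d\mm_N .
\end{equation}
By scaling, the Sobolev quotient of $f(\d_o/R)$ is then at most
\[
\int F(r)\vartheta(Rr)\,\d\mm_N(r)\cdot\Big(\int f(r)^q\vartheta(Rr)\,\d\mm_N(r)\Big)^{-p/q}.
\]
As $R\to\infty$, this tends to $\theta^{sp/N}[f]^p_{s,p}/\|f\|^p_{L^q}$ by dominated convergence.
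\end{proof}

We turn to the Gagliardo seminorm. Until the end of the proof of Theorem \ref{th:gag}, $M$ is a complete, connected, non-compact Riemannian manifold of dimension $N\ge2$ with $\Ric\ge0$. We write $|E|$ for the volume of $E$, and we put
\[
\Sob(M)=\inf_{0\ne u\in L^q}\frac{\|u\|^p_{W^{s,p}}}{\|u\|^p_{L^q}}.
\]

\begin{theorem}[Optimal power of the asymptotic volume ratio]\label{th:gag}
Let $0<s<1$, $1\le p<N/s$ and $\beta=\min\{1,p(1-s)\}$. There are positive constants $c=c(N,s,p)$ and $C=C(N,p)$ such that, whenever $\theta>0$,
\begin{equation}\label{gag}
\max\big\{c\,\theta^\beta,\ 1-C(1-\theta)\big\}\le\frac{\Sob(M)}{\theta^{sp/N}\,\Sob(\R^N)}\le1.
\end{equation}
The exponent $\beta$ cannot be replaced by a smaller one.
\end{theorem}

The proof needs three lemmas. The first compares the two seminorms.

\begin{lemma}\label{lem:two}
With $\kappa=2^{sp}\pi^{-N/2}\Gamma(\frac{N+sp}2)$ and some $C=C(N,p)\ge1$,
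\[
\kappa\|u\|^p_{W^{s,p}}\le[u]^p_{s,p}\le\kappa\Big(1+C\,\frac{1-\theta}\theta\Big)\|u\|^p_{W^{s,p}}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf k_t=(4\pi t)^{-N/2}e^{-\d^2/(4t)}$, so that $\int_0^\infty\mathsf k_t\,t^{-1-sp/2}\d t=\kappa\,\d^{-N-sp}$. By \cite{CY}, $\mathsf q_t:=\mathsf p_t-\mathsf k_t\ge0$. This proves the first inequality.

Let $T(j)=\int_{|z|\ge j}(4\pi)^{-N/2}e^{-|z|^2/4}\d z$. Outside $B_{j\sqrt t}(x)$, the mass of $\mathsf p_t(x,\cdot)$ is at most $T(j)$ by Lemma \ref{lem:cy}. The mass of $\mathsf k_t(x,\cdot)$ there is at least $\theta T(j)$, since $\vartheta\ge\theta$. So the mass of $\mathsf q_t(x,\cdot)$ there is at most $(1-\theta)T(j)$.

Put $D_r(x)=\int_{B_r(x)}|u(x)-u(z)|^p\d z$. If $\d(x,y)<r$, averaging over $z\in B_r(x)$ gives
\[
|u(x)-u(y)|^p\le\frac{2^{p-1}}{\theta\omega_Nr^N}\big(D_{2r}(x)+D_{2r}(y)\big).
\]
We use this on the shells $j\sqrt t\le\d(x,y)<r_j:=(j+1)\sqrt t$ and get
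\[
\iint|u(x)-u(y)|^p\mathsf q_t(x,y)\,\d x\,\d y\le\frac{2^p(1-\theta)}{\theta\omega_N}\sum_{j\ge0}\frac{T(j)}{r_j^N}\int_MD_{2r_j}.
\]
Now integrate against $t^{-1-sp/2}\d t$. The claim follows because $\sum_jT(j)(j+1)^p<\infty$ and $\int_0^\infty r^{-N-sp-1}\int_MD_r\,\d r=\|u\|^p_{W^{s,p}}/(N+sp)$.
\end{proof}

In the next two lemmas, constants $C$ depend only on $N$. We freely use volume doubling, the $L^1$ Poincar\'e inequality on balls, the mean value inequality and the Cheng--Yau gradient estimate. We also use the cut-off functions of \cite{CC1}, which equal $1$ on $B_r$, are supported in $B_{2r}$, and have Laplacian bounded in absolute value by $Cr^{-2}$. Three further standard facts are needed.

\begin{enumerate}
\item[(a)] If $w\in W_0^{1,2}(B_r)$ is continuous and $\Delta w$ is a finite measure, then $\int_{B_r}|\nabla w|\le Cr\,|\Delta w|(B_r)$. This is the estimate of \cite{BG}, obtained by testing with truncations of $w$ and using the local Sobolev inequality \cite{SC}.
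\item[(b)] If $w\ge0$ is Lipschitz and $\Delta w\le A$ on $B_{4r}$ for a constant $A\ge0$, then $\fint_{B_r}w\le C(\inf_{B_r}w+Ar^2)$. This is the weak Harnack inequality \cite{SC,CoN}.
\item[(c)] There is $L=L(N)\ge6$ such that for every $\delta>0$ there is $\tau>0$ with the following property. Suppose that $|B_1(y)|\le\tau$, that $v:B_L(y)\to\R^{N-1}$ is harmonic, and that
\[
\fint_{B_L(y)}\Big(|\nabla^2v|^2+\sum_{i,j}|\langle\nabla v_i,\nabla v_j\rangle-\delta_{ij}|\Big)\le\tau .
\]
Then $\big||v(x)-v(x')|-\d(x,x')\big|\le\delta$ for all $x,x'\in B_2(y)$.
\end{enumerate}
To obtain (c), pass to a Gromov--Hausdorff limit as $\tau\to0$. By the local splitting theorem (\cite{CC1}; see \cite[Section 3]{BNS}), the limit ball of radius $8$ is a ball in a product $\R^{N-1}\times Z$, and the limit of $v-v(y)$ is the first projection. A collapsed limit has Hausdorff dimension at most $N-1$ \cite[Theorem 3.1]{CC2}. So every geodesic in this ball has constant projection to $Z$.

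\begin{lemma}\label{lem:det}
There are $\varepsilon\in(0,\omega_N)$ and $\Lambda>1$, depending only on $N$, with the following property. Let $|B_t(y)|\le\varepsilon t^N$. Let $b_1,\dots,b_N$ be Lipschitz functions with $|\nabla b_i|=1$ almost everywhere, whose Laplacians are finite measures on $B_{\Lambda t}(y)$. Put
\[
\alpha(r)=\fint_{B_r(y)}|\nabla b_1\wedge\dots\wedge\nabla b_N|,\qquad e=\frac{t}{|B_{\Lambda t}(y)|}\sum_i|\Delta b_i|(B_{\Lambda t}(y)).
\]
Then $\alpha(t)\le\frac1{2\Lambda}\alpha(\Lambda t)+Ce$.
\end{lemma}

\begin{proof}
Scale to $t=1$ and put $\Lambda=4L$. All balls without a stated centre are centred at $y$. A ball of the orientation cover maps onto the corresponding ball of $M$, at most two-to-one. So it suffices to treat oriented $M$, with $\frac1{8\Lambda}$ in place of $\frac1{2\Lambda}$.

Let $h_i$ be harmonic with $h_i-b_i\in W^{1,2}_0(B_\Lambda)$. Then $|\nabla h_i|\le C$ on $B_{2L}$. Fact (a) and Bochner's formula, integrated against a cut-off function, give
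\begin{equation}\label{harm}
\fint_{B_\Lambda}|\nabla h_i-\nabla b_i|\le Ce,\qquad\fint_{B_L}|\nabla^2h_i|^2\le C\fint_{B_{2L}}\big||\nabla h_i|^2-1\big|\le Ce.
\end{equation}
Define $J$ by $\d h_1\wedge\dots\wedge\d h_N=J\,\d{\rm vol}$. By \eqref{harm}, $\big|\alpha(r)-\fint_{B_r}|J|\big|\le Ce$ for $1\le r\le L$. An orthogonal transformation of $h=(h_1,\dots,h_N)$ changes neither $|J|$ nor $|\nabla^2h|$. So we may assume that the matrix $\fint_{B_L}\langle\nabla h_i,\nabla h_j\rangle$ is diagonal, with entries $\lambda_1\ge\dots\ge\lambda_N$. Let $\delta\in(0,\frac18)$ and $A>1$ be constants to be chosen.

\emph{Case 1: $\lambda_{N-1}\le Ae$.} Since $|J|\le C|\nabla h_{N-1}||\nabla h_N|$, we get $\fint_{B_1}|J|\le C\sqrt{\lambda_{N-1}\lambda_N}\le CAe$.

\emph{Case 2: $\lambda_{N-1}>Ae$.} Put $v_i=h_i/\sqrt{\lambda_i}$ for $i<N$. Then $\fint_{B_L}|\nabla^2v|^2\le C/A$. The Poincar\'e inequality gives $\fint_{B_L}|\langle\nabla v_i,\nabla v_j\rangle-\delta_{ij}|\le C/\sqrt A$. So (c) applies if $A$ is large and $\varepsilon$ is small in terms of $\delta$.

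Fix $x\in B_1$. Let $0\le\phi\le1$ be a smooth function on $\R^{N-1}$ that equals $1$ on $B_{2\delta}(v(x))$ and is supported in $B_{3\delta}(v(x))$. By (c), the restriction $\psi$ of $\phi\circ v$ to $B_2$ equals $1$ on $B_\delta(x)$ and is supported in $B_{4\delta}(x)$. Since $\psi$ is a function of $h_1,\dots,h_{N-1}$, Stokes' theorem gives
\[
\int\psi J=\pm\int\d\big(\psi\,h_N\,\d h_1\wedge\dots\wedge\d h_{N-1}\big)=0.
\]
Hence $\int_{B_{4\delta}(x)}|J|\le C\delta\int_{B_{4\delta}(x)}|\nabla J|$, by doubling and the Poincar\'e inequality. Summing over a cover of $B_1$ with bounded overlap,
\begin{equation}\label{small}
\int_{B_1}|J|\le C\delta\int_{B_2}|\nabla J|.
\end{equation}

Since $\Delta\nabla h_i=\Ric(\nabla h_i)$, we have $|\Delta J-{\rm Scal}\,J|\le C|\nabla^2h|^2$ on $B_L$. Kato's inequality gives $\Delta|J|\ge{\rm Scal}\,|J|-C|\nabla^2h|^2$. As ${\rm Scal}\ge0$, integration against a cut-off function yields
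\[
\int_{B_3}|\Delta J|\le C\int_{B_6}\big(|J|+|\nabla^2h|^2\big).
\]
Write $J$ on $B_3$ as the sum of a harmonic function and a function in $W_0^{1,2}(B_3)$. Fact (a), the Dirichlet Poincar\'e inequality and the gradient estimate give $\int_{B_2}|\nabla J|\le C\int_{B_3}(|J|+|\Delta J|)$. Together with \eqref{harm} and \eqref{small}, this proves $\alpha(1)\le C\delta\,\alpha(\Lambda)+Ce$, with $C$ independent of $\delta$. We choose $\delta$ so that $C\delta\le\frac1{8\Lambda}$, and then we choose $A$ and $\varepsilon$.
\end{proof}

Let $Z(y,\ell,R)$ be the compact set of points $z$ with $\ell\le\d(y,z)\le R$ such that some geodesic from $z$ to $y$ stays minimizing for a further length $\ell$ beyond $y$.

\begin{lemma}\label{lem:geo}
If $|B_r(y)|\le\varepsilon r^N$, then $|Z(y,\ell,R)|\le C\dfrac r\ell R^N$ for all $0<\ell\le R$.
\end{lemma}

\begin{proof}
Write $Z=Z(y,\ell,R)$. We may assume $\ell\ge16\Lambda r$ and $|Z|>0$. For $z\in Z$, let $x$ be the endpoint of the extended geodesic. The excess $w=\d_x+\d_z-\d(x,z)$ is non-negative and vanishes at $y$. On $B_{\ell/2}(y)$ the measures $\frac{2N}\ell-\Delta\d_x$ and $\frac{2N}\ell-\Delta\d_z$ are non-negative. By (b), $\fint_{B_{2t}(y)}w\le Ct^2/\ell$ for $t\le\ell/16$. Integrating the sum of the two measures against a cut-off function, we obtain
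\[
|\Delta\d_z|(B_t(y))\le C|B_t(y)|/\ell\qquad\text{for }t\le\ell/16.
\]

Let $z_1,\dots,z_N\in Z$ and $b_i=\d_{z_i}$. By Bishop--Gromov, $|B_t(y)|\le\varepsilon t^N$ for all $t\ge r$. So Lemma \ref{lem:det} gives
\[
\frac{\alpha(t)}t\le\frac12\,\frac{\alpha(\Lambda t)}{\Lambda t}+\frac C\ell\qquad\text{for }r\le t\le\frac\ell{16\Lambda}.
\]
Since $\alpha\le1$, iteration yields $\alpha(r)\le Cr/\ell$. Averaging over $Z^N$, we find $y'\in B_r(y)$ with
\begin{equation}\label{upper}
\fint_{Z^N}|\nabla\d_{z_1}\wedge\dots\wedge\nabla\d_{z_N}|(y')\,\d z_1\cdots\d z_N\le Cr/\ell .
\end{equation}

Use polar coordinates at $y'$ and note that $Z\subset B_{2R}(y')$. By Bishop's inequality, $z\mapsto-\nabla\d_z(y')$ pushes the volume of $Z$ to a measure on the unit sphere with density $\varrho^N/N$, where $0\le\varrho\le2R$. The star-shaped set $K\subset T_{y'}M$ with radial function $\varrho$ has volume $|Z|$. The direction of a uniform point of $K$ is distributed as $-\nabla\d_z(y')$. Busemann's random simplex inequality \cite[Section 9.2]{Ga} states that $\fint_{K^N}|\xi_1\wedge\dots\wedge\xi_N|\ge c_N|K|$. As $|\xi_i|\le2R$, the left side of \eqref{upper} is at least $c_N|Z|/(2R)^N$.
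\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gag}]
We have $S_{N,s,p}=\kappa\,\Sob(\R^N)$. By Theorem \ref{th:avr} and Lemma \ref{lem:two}, the ratio in \eqref{gag} lies between $\theta/(\theta+C(1-\theta))$ and $1$. This lower bound is at least $\max\{\theta/C,\,1-C(1-\theta)\}$. It remains to prove the bound $c\,\theta^\beta$ when $\beta=p(1-s)<1$, which we assume in Steps 1--3, and to prove optimality. Constants may now depend on $N,s,p$.

\emph{Step 1: smoothing at the collapsing scale.} Let $u$ be bounded and fix $R>0$. Put
\[
r_y=\inf\{r>0:|B_r(y)|\le2^{-N}\varepsilon r^N\},\qquad\rho(x)=\min\Big\{R,\ \inf_y\big(r_y+\d(x,y)\big)\Big\},
\]
with $\inf\emptyset=\infty$. The function $\rho$ is positive and $1$-Lipschitz. Since $\rho(x)\le r_x$, we have $|B_{\rho(x)}(x)|\ge2^{-N}\varepsilon\rho(x)^N$. If $\rho(x)<R$, some $y$ satisfies $r_y+\d(x,y)<2\rho(x)$, and then
\[
|B_{2\rho(x)}(x)|\le|B_{4\rho(x)}(y)|\le\varepsilon(2\rho(x))^N.
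\]
Lemma \ref{lem:geo} and $|B_R(x)|\ge\theta\omega_NR^N$ now give, for $\ell\le R$,
\begin{equation}\label{frac}
\frac{|Z(x,\ell,R)|}{|B_R(x)|}\le\min\Big\{1,\frac{C\rho(x)}{\theta\ell}\Big\}\le C\Big(\frac{\rho(x)}{\theta\ell}\Big)^\beta .
\end{equation}
This holds trivially when $\rho(x)=R$.

Let $f(x)$ be the mean of $u$ with respect to the weight $(\rho(x)-\d(x,\cdot))_+$. This weight is $2$-Lipschitz in $x$, and its integral is at least $c\rho(x)|B_{\rho(x)}(x)|$. So $f$ is locally Lipschitz, and almost everywhere
\[
|f(x)-u(x)|+\rho(x)|\nabla f(x)|\le C\fint_{B_{\rho(x)}(x)}|u(y)-u(x)|\,\d y .
\]
Jensen's inequality and the lower bound on $|B_{\rho(x)}(x)|$ give
\begin{equation}\label{smooth}
R^{-sp}\int_M|f-u|^p+\int_M\rho^\beta|\nabla f|^p\le C\|u\|^p_{W^{s,p}}.
\end{equation}

\emph{Step 2: an improved segment inequality.} For almost every $(x,z)$, let $\gamma_{xz}$ be the minimizing unit speed geodesic from $x$ to $z$. We cut it at its midpoint. By symmetry, doubling, and H\"older's inequality with the weight $\ell^{a}$, $a=\frac{p-1}2$,
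\begin{multline*}
\int_M\fint_{B_R(x)}|f(x)-f(z)|^p\d z\,\d x\\
\le CR^a\iint_{\d(x,z)<R}\int_0^{\d(x,z)/2}\frac{\ell^a\,|\nabla f|^p(\gamma_{xz}(\ell))}{|B_R(\gamma_{xz}(\ell))|}\,\d\ell\,\d x\,\d z .
\end{multline*}
For fixed $z$ and $\ell$, substitute $y=\gamma_{xz}(\ell)$. In polar coordinates at $z$, Bishop--Gromov gives $\d x\le2^{N-1}\d y$. Moreover $z\in Z(y,\ell,R)$. By \eqref{frac}, the right side is thus at most
\[
CR^a\int_0^R\ell^a\int_M|\nabla f|^p(y)\frac{|Z(y,\ell,R)|}{|B_R(y)|}\,\d y\,\d\ell\le C\theta^{-\beta}R^{p-\beta}\int_M\rho^\beta|\nabla f|^p .
\]
Since $p-\beta=sp$, this and \eqref{smooth} prove that, for every $R>0$,
\begin{equation}\label{pp}
\int_M\fint_{B_R(x)}|u(x)-u(z)|^p\d z\,\d x\le C\theta^{-\beta}R^{sp}\|u\|^p_{W^{s,p}}.
\end{equation}

\emph{Step 3: truncation.} We may assume that $u\ge0$ is bounded and $|\{u>0\}|<\infty$. For $k\in\mathbb Z$ put $u_k=\min\{(u-2^k)_+,2^k\}$ and $m_k=|\{u>2^k\}|$. Then $\sum_k\|u_k\|^p_{W^{s,p}}\le\|u\|^p_{W^{s,p}}$. If $m_k>0$, apply \eqref{pp} to $u_k$ with $\theta\omega_NR^N=2m_k$. The function $u_k$ vanishes on at least half of each ball of radius $R$, so the left side is at least $2^{kp-1}m_{k+1}$. With $\sigma=p/q=1-sp/N$, we get
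\[
\Sigma_1:=\sum_{m_k>0}2^{kp}m_{k+1}m_k^{\sigma-1}\le C\theta^{-\beta-sp/N}\|u\|^p_{W^{s,p}}.
\]
The finite sum $\Sigma_2=\sum_k2^{kp}m_k^\sigma$ satisfies $\Sigma_2\le2^p\Sigma_1^\sigma\Sigma_2^{1-\sigma}$ by H\"older's inequality. Hence $\|u\|^p_{L^q}\le C\Sigma_2\le C\Sigma_1$, and \eqref{gag} follows.

\emph{Step 4: optimality.} Given $\theta\in(0,1)$, choose a smooth concave $\phi$ with $\phi(r)=r$ near $0$ and $\theta r\le\phi(r)\le\theta(r+1)$. Let $M$ be the product of $\R^{N-2}$ with the plane carrying the metric $\d r^2+\phi(r)^2\d\alpha^2$. It has non-negative curvature and asymptotic volume ratio $\theta$. Let $o$ be the origin and $u=(1-\d_o)_+$. Then $\|u\|_{L^q}^q\ge c\theta$. For $x\in B_1(o)$ we have $|B_t(x)|\le C\min\{t^N,\theta t^{N-1}(1+t)\}$. Summing over dyadic annuli,
\[
\|u\|^p_{W^{s,p}}\le C\theta\Big(\int_0^1\min\Big\{1,\frac\theta t\Big\}t^{p(1-s)-1}\d t+\theta\Big)\le C\theta^{1+\beta}\ln\frac2\theta .
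\]
So $\Sob(M)\le C\theta^{\beta+sp/N}\ln(2/\theta)$, which excludes every smaller exponent as $\theta\downarrow0$.
\end{proof}

When balls grow exponentially, the asymptotic volume ratio is replaced by the following invariant.

\begin{definition}
The {\bf volume entropy} of $X$ is $h=\lim_{r\to\infty}r^{-1}\ln\mm(B_r(o))$, when this limit exists. We put
\[
L_{s,p}=2\int_0^\infty\int_0^\infty(1-e^{-z/p})^p\,\frac{e^{-(z-t)^2/(4t)}}{\sqrt{4\pi t}}\,\d z\,\frac{\d t}{t^{1+sp/2}}.
\]
\end{definition}

\begin{theorem}\label{th:ent}
Let $X$ be an $\RCD(0,\infty)$ space with volume entropy $h\in(0,\infty)$. For $0<s<1\le p<\infty$,
\begin{equation}\label{ent}
[u]^p_{s,p}\ge L_{s,p}\,h^{sp}\|u\|^p_{L^p}\qquad\text{for all }u\in L^p(X).
\end{equation}
The constant is optimal on every such space.
\end{theorem}

\begin{proof}
Han \cite{Han} proved that $\mm^+(E)\ge h\,\mm(E)$ for sets of finite measure. This is Assumption \ref{ass} with $Y=(\R,e^{hx}\d x)$. On this model, the increment in time $t$ has the Gaussian law $\mathcal N_t$ with mean $ht$ and variance $2t$. Let $f=|u|^*$. By symmetry of the heat kernel,
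\[
\big([f]^Y_{s,p}\big)^p=2\int_0^\infty\int_0^\infty\|f-f(\cdot+z)\|^p_{L^p(Y)}\,\d\mathcal N_t(z)\,\frac{\d t}{t^{1+sp/2}}.
\]
Since $\|f(\cdot+z)\|_{L^p(Y)}=e^{-hz/p}\|f\|_{L^p(Y)}$, we have
\begin{equation}\label{tri}
\|f-f(\cdot+z)\|_{L^p(Y)}\ge(1-e^{-hz/p})\|f\|_{L^p(Y)}.
\end{equation}
Theorem \ref{th:gen} and a change of variables give \eqref{ent}.

For optimality, note that $Q=\E-\frac{h^2}4\|\cdot\|_{L^2}^2$ is non-negative, by \eqref{coarea} applied to squares (Cheeger's inequality). For $\gamma>h/2$, let $g$ be $e^{-\gamma\d_o}$ normalized in $L^2$. As $\gamma\downarrow h/2$,
\[
Q(g)+\gamma^2\int(1-|\nabla\d_o|^2)g^2\d\mm=\gamma^2-\frac{h^2}4\to0 ,
\]
and both terms on the left are non-negative. Fix $\xi\in\R$ and put $g_\xi=e^{i\xi\d_o}g$. Extend $\E$ bilinearly to complex functions. For $\psi\in W^{1,2}$, the chain rule and Cauchy--Schwarz for $Q$ give
\begin{align*}
\E(g_\xi,\psi)&=\Big(1-\frac{i\xi}\gamma\Big)\Big(\E(g,e^{i\xi\d_o}\psi)+i\xi\gamma\int|\nabla\d_o|^2g_\xi\psi\,\d\mm\Big)\\
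&=\Big(\frac{h^2}4+\xi^2\Big)\int g_\xi\psi\,\d\mm+o(1)\|\psi\|_{W^{1,2}}.
\end{align*}
By the spectral theorem, $\int\overline{g_\xi}\,\He_tg_\xi\,\d\mm\to e^{-t(h^2/4+\xi^2)}$.

Let $\pi_t$ be the image of $g(x)g(y)\mathsf p_t(x,y)\,\d\mm\,\d\mm$ under $z=\d_o(y)-\d_o(x)$. The last integral is the Fourier transform of $\pi_t$. Hence $\pi_t$ converges weakly to the even measure $e^{-hz/2}\mathcal N_t$. Davies' estimate \cite{Da} states that $\|e^{-a\psi}\He_te^{a\psi}\|_{L^2\to L^2}\le e^{a^2t}$ for bounded $1$-Lipschitz $\psi$. By Fatou's lemma it gives $\int e^{az}\d\pi_t\le e^{a^2t}$ for all $a\in\R$.

The function $u=g^{2/p}$ has $\|u\|_{L^p}=1$ and
\[
[u]^p_{s,p}=\int_0^\infty\int_\R\big|2\sinh(\gamma z/p)\big|^p\,\d\pi_t(z)\,\frac{\d t}{t^{1+sp/2}}.
\]
The inner integral is at most $2^p$. For $t\le1$ it is at most $Ct^{p/2}$, as we see by taking $a=\pm(\gamma+t^{-1/2})$. The exponential moments also give uniform integrability in $z$. So we may pass to the limit, and $[u]^p_{s,p}\to L_{s,p}h^{sp}$.
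\end{proof}

\begin{example}
We record some special cases and consequences.
\begin{enumerate}
\item[1)] {\bf Fractional perimeter.} For $p=1$ and $f\ge0$ we have $[f]_{s,1}=\int_0^\infty[\one_{\{f>t\}}]_{s,1}\d t$. By scaling and Minkowski's inequality, $S_{N,s,1}$ is attained by every $\one_{[0,r]}$. For integer $N$, \eqref{sob} says that the fractional perimeter $\frac12[\one_E]_{s,1}$ is at least $\theta^{s/N}$ times that of a Euclidean ball of volume $\mm(E)$.

\item[2)] {\bf Sobolev inequalities of every order.} Let $N$ be an integer and $0<a<N/2$. Integrate the first inequality of \eqref{riesz} against $t^{a-1}\d t$, apply Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} on the model, and dualize. For $u$ in the domain of $(-\Delta)^{a/2}$ on an $\RCD(0,N)$ space, this gives
\[
\|(-\Delta)^{a/2}u\|^2_{L^2}\ge(4\pi)^a\,\frac{\Gamma(\frac N2+a)}{\Gamma(\frac N2-a)}\Big(\theta\,\frac{\Gamma(\frac N2)}{\Gamma(N)}\Big)^{\frac{2a}N}\|u\|^2_{L^{\frac{2N}{N-2a}}}.
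\]

\item[3)] {\bf Weighted convex cones.} Consider a convex cone in $\R^n$ with a weight $w$ such that $w^{1/a}$ is concave and $1$-homogeneous, for some $a>0$. It is an $\RCD(0,n+a)$ space. Theorem \ref{th:avr} gives the best constants for its Neumann heat kernel.

\item[4)] {\bf Positive curvature.} An $\RCD(N-1,N)$ probability space satisfies Assumption \ref{ass} with $Y=([0,\pi],c\sin^{N-1}x\,\d x)$, by \cite{CM}. For $u=\one_E$, Theorem \ref{th:gen} is then a fractional L\'evy--Gromov inequality.
\end{enumerate}
\end{example}

\subsection{Rigidity results}\label{sec:rig}
Let $X$ be an $\RCD(0,N)$ space with $\theta>0$. We call $o$ a \emph{vertex} if $\mm(B_r(o))=\theta\omega_Nr^N$ for all $r>0$. By De Philippis and Gigli \cite{DPG}, $X$ is then a metric measure cone with tip $o$. If $N\ge2$, its cross-section is an $\RCD(N-2,N-1)$ space.

\begin{theorem}\label{th:rig1}
If equality holds in \eqref{sob} for some $u\ne0$, then $X$ has a vertex, and hence is a cone. Moreover:
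\begin{enumerate}
\item[1)] If $p>1$, every extremal is $\pm f\circ\d_o$ for a vertex $o$ and a non-increasing $f$.
\item[2)] If $p=1$ and $0<\mm(E)<\infty$, then $\one_E$ is extremal if and only if $E$ is, up to a null set, a ball centred at a vertex.
\end{enumerate}
In the setting of Theorem \ref{th:gag}, $\Sob(M)=\Sob(\R^N)$ if and only if $M$ is isometric to $\R^N$.
\end{theorem}

\begin{proof}
Equality forces $[u]_{s,p}=[|u|]_{s,p}=[|u|^*]^Y_{s,p}<\infty$. As $\mathsf p_t>0$, the function $u$ has constant sign, say $u\ge0$. By \eqref{layer}, there is $\lambda$ such that the equality case of Lemma \ref{lem:res} holds with $A=\{u>a'\}$ and $B=\{u>a\}$, for $\nu$-almost every $(a,a')$ with $a'<\operatorname{ess\,sup}u$.

For such a pair we get a $1$-Lipschitz function $b\ge0$ with $\mm(b<r)=\theta\omega_Nr^N$. Choose $x_k$ with $b(x_k)\to0$. The ball $B_1(x_k)$ lies in $\{b<1+b(x_k)\}$ and has measure at least $\theta\omega_N$. So these balls intersect pairwise for large $k$. Since $X$ is proper, a subsequence converges to a point $o$ with $b(o)=0$. Then $B_r(o)\subset\{b<r\}$, and by Bishop--Gromov the two sets have the same measure. Thus $o$ is a vertex, and $A$ and $B$ are balls centred at $o$.

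Let $p>1$. The point $o$ depends only on $a'$. Choose admissible levels $a'_k\uparrow\operatorname{ess\,sup}u$, with vertices $o_k$. For almost every $a<\operatorname{ess\,sup}u$, the set $\{u>a\}$ is a ball centred at $o_k$ for all large $k$, with radius independent of $k$. The points $o_k$ are therefore bounded, and any limit point is a vertex at which all these balls are centred. This proves 1).

If $o$ is a vertex, then $\vartheta\equiv\theta$. So \eqref{radial} with $f=\one_{[0,r]}$ gives the converse in 2). Finally, if $\Sob(M)=\Sob(\R^N)$, then \eqref{gag} forces $\theta=1$, and $M=\R^N$ by the equality case of Bishop--Gromov.
\end{proof}

\begin{theorem}\label{th:rig2}
Equality holds in \eqref{ent} for some $u\ne0$ if and only if $p=1$ and $X$ is isomorphic to $(\R,e^{hx}\d x)\times X'$, where $X'$ is an $\RCD(0,\infty)$ space of finite measure.
\end{theorem}

\begin{proof}
Equality in \eqref{ent} forces equality in \eqref{tri} for almost every $z>0$. If $p>1$, strict convexity of $L^p$ gives $f(\cdot+z)=e^{-hz/p}f$. Then $f^pe^{hx}$ is periodic and integrable, so $f=0$. Hence $p=1$.

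As in the previous proof, \eqref{layer} and Lemma \ref{lem:res} give a $1$-Lipschitz function $b$ that pushes $\mm$ to $e^{hx}\d x$. The set $\Omega=\{b\le0\}$ has measure $1/h$, and $\Omega^\varepsilon\subset\{b<\varepsilon\}$. So $\mm^+(\Omega)=h\,\mm(\Omega)$. By the rigidity theorem of \cite{Han}, an $\RCD(0,\infty)$ space of entropy $h$ that contains such a set is a product of the stated form.

Conversely, on such a product the heat flow acts on functions of $x$ as on the model. The function $\one_{\{x\le0\}}$ gives equality in \eqref{tri} for $p=1$, and hence in \eqref{ent}.
\end{proof}

\end{document}
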